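\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\hol}{Hol}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\title[Isomorphism of central Cayley graphs: a short proof]{Isomorphism of central Cayley graphs over almost simple groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponomarenko and Vasil'ev showed that the isomorphisms between two central Cayley graphs over almost simple groups of order $n$ can be computed in time $\poly(n)$. We give a short proof. Up to permutations of twin vertices, the isomorphisms lie in an explicit wreath product with at most $\log n$ blocks, and this group can be searched by bisecting the set of blocks.
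\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the following problem.\medskip

{\bf Central Cayley Graph Isomorphism Problem.} {\it Given the multiplication tables of groups $G$ and $G'$, and central Cayley graphs $\Gamma$ over $G$ and $\Gamma'$ over $G'$, find the set $\iso(\Gamma,\Gamma')$ of all isomorphisms from $\Gamma$ to $\Gamma'$.}\medskip

All graphs are directed and colored. Thus a graph $\Gamma$ on a set $\Omega$ assigns a color $\Gamma(x,y)$ to each pair $(x,y)\in\Omega\times\Omega$, and isomorphisms preserve the colors. A {\it central Cayley graph} over $G$ is a graph of the form
$$
\Gamma(x,y)=c(yx^{-1}),\qquad x,y\in G,
$$
where the function $c$ is constant on the conjugacy classes of~$G$. The uncolored Cayley graph with a normal connection set $X$ corresponds to the characteristic function of~$X$. A nonempty answer to the problem is a coset $\aut(\Gamma)f$, and it is presented by $f$ and generators of $\aut(\Gamma)$.

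Polynomial-time algorithms are known for connection sets of bounded size~\cite{L82} and for cyclic groups~\cite{EP,M}. Ponomarenko and Vasil'ev settled the case of {\it almost simple} groups, that is, groups whose socle is nonabelian simple. Our aim is a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{PV}}]\label{main}
Let $G$ and $G'$ be almost simple groups of order $n$ given by multiplication tables, and let $\Gamma$ and $\Gamma'$ be central Cayley graphs over them. Then $\iso(\Gamma,\Gamma')$ can be computed in time $\poly(n)$.
\end{theorem}

\begin{corollary}
Generators of $\aut(\Gamma)$ can be computed within the same time.
\end{corollary}

The proof in~\cite{PV} decomposes $\aut(\Gamma)$ as a generalized wreath product, determines the normalizer in $\sym(G)$ of the group of two-sided translations by the socle, and recovers the decomposition by means of coherent configurations and the Weisfeiler--Leman algorithm. It then applies the graph isomorphism and coset intersection algorithms of~\cite{BKL} to a quotient. Recently Cao, Lv, and Xia~\cite{CLX} described $\aut(\Gamma)$ for undirected uncolored graphs without using coherent configurations. Both papers analyze how the actions of an automorphism on different cosets of the socle are linked to each other.

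The point of the present proof is that this analysis is unnecessary. The socle has only $m\le\log n$ cosets. If the graph has no twins, then an isomorphism permutes these cosets and acts on each of them in one of $\poly(n)$ known ways. This leaves $m!\,n^{O(m)}$ candidates, which is too many to list when $m$ is unbounded (bounded $m$ is treated in this way, for a related problem, in~\cite{GGRV}). However, a simple recursion finds the isomorphisms among the candidates in time $2^{O(m)}\poly(n)$, whatever the arcs between the cosets are. For graphs with twins, the same recursion applies to the twin classes.

The recursion is given in Section~\ref{s:alg}. It is the bisection method of Luks~\cite{L99}, in the framework of~\cite{L82}, run on blocks instead of points. Section~\ref{s:as} collects the facts we need from the classification of finite simple groups. As in \cite{PV} and~\cite{CLX}, the main one is a theorem of Liebeck, Praeger, and Saxl~\cite{LPS}. We do not remove this dependence, but we avoid examining the exceptional groups in that theorem by leaving inputs of bounded order to exhaustive search. In Section~\ref{s:block}, we use the minimal block introduced in~\cite{PV}, together with twin classes and a counting argument that appear in \cite[Lemmas~3.4 and~3.2]{CLX}. Theorem~\ref{main} is proved in Section~\ref{s:proof}. No result of \cite{PV}, \cite{CLX}, or \cite{GGRV} is assumed.\medskip

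{\bf Notation.}

Maps act on the right, and logarithms are binary.

For $K\le\sym(\Omega)$ and $X\subseteq\Omega$, the group induced on $X$ by the setwise stabilizer of $X$ in $K$ is denoted by $K^X$.

For a group $G$, the groups of its left and right translations are $G_{left}$ and $G_{right}$, and $G^*=G_{left}G_{right}\le\sym(G)$. If $G$ has trivial center, then $G^*\cong G\times G$.

The normalizer of $G_{right}$ in $\sym(G)$ is $\hol(G)=G_{right}\rtimes\aut(G)$. We put $D(2,G)=\langle\hol(G),\sigma\rangle$, where $\sigma$ is the inversion $x\mapsto x^{-1}$.

\section{Isomorphisms inside a wreath product}\label{s:alg}

\subsection{Computing with cosets}
Subgroups of $\sym(\Omega)$ are given by generators, and a coset $Hf$ is given by $H$ and~$f$. A generating set can be reduced in polynomial time to at most $|\Omega|^2$ elements~\cite{FHL,S}, and we do so after every operation. Two operations are needed.\smallskip

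{\it Splitting.} Let $H_0\le H$ be a subgroup of index at most $s$ with a polynomial-time membership test. Then one can find generators of $H_0$ and decompose $Hf$ into right cosets of $H_0$ in time $\poly(|\Omega|,s)$, by enumerating the cosets and applying Schreier's lemma~\cite{FHL,S}.\smallskip

{\it Merging.} If the union of cosets $H_1f_1,\ldots,H_sf_s$ is known to be a coset, then it equals $\langle H_1,\ldots,H_s,\,f_2f_1^{-1},\ldots,f_sf_1^{-1}\rangle f_1$.

\subsection{Bisection}
Let $\Omega=\Delta\times\{1,\ldots,m\}$. The sets $\Delta\times\{i\}$ are called {\it cells}. For $D\le\sym(\Delta)$, the wreath product $D\wr\sym(m)$ consists of the permutations $(x,i)\mapsto(x^{d_i},i^\pi)$ with $d_1,\ldots,d_m\in D$ and $\pi\in\sym(m)$.

\begin{theorem}\label{wreath}
Let $W=D\wr\sym(m)$, and let $\Gamma$ and $\Gamma'$ be arbitrary graphs on~$\Omega$. Then $\iso(\Gamma,\Gamma')\cap W$ can be computed in time $2^{O(m)}\poly(|\Omega|,|D|)$.
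\end{theorem}

\begin{proof}
For $C\subseteq W$ and $I,J\subseteq\Omega$, put
$$
C[I,J]=\{f\in C:\ \Gamma'(x^f,y^f)=\Gamma(x,y)\text{ for all }x\in I,\ y\in J\}.
$$
We have to compute $W[\Omega,\Omega]$. Suppose that $C$ is a right coset of a group $H\le W$ leaving $I$ and $J$ invariant. If $f\in C[I,J]$ and $h\in H$, then $hf\in C[I,J]$ exactly when $\Gamma(x^h,y^h)=\Gamma(x,y)$ for all $x\in I$ and $y\in J$. Hence $C[I,J]$ is empty or is a right coset of a subgroup of~$H$.

We describe a recursive procedure. A call of {\it level} $k$ receives such $C$, $I$, $J$, where each of $I$ and $J$ is a union of at most $2^k$ cells, and returns $C[I,J]$.

Let $k=0$. The pointwise stabilizer $H_0$ of $I\cup J$ in $H$ has index at most $|D|^2$. Split $C$ into cosets of $H_0$. The elements of one coset agree on $I\cup J$, so testing a representative shows whether this coset is contained in $C[I,J]$ or is disjoint from it. Merge the cosets that pass the test.

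Let $k>0$. Write $I=I_1\sqcup I_2$ and $J=J_1\sqcup J_2$, where each part is a union of at most $2^{k-1}$ cells. Let $H_0$ be the subgroup of $H$ leaving all four parts invariant. Since $H$ permutes the cells in $I$ and the cells in $J$, the pair $(I_1,J_1)$ has at most $2^{2^k}\cdot2^{2^k}$ images under $H$. Thus $|H:H_0|\le4^{2^k}$. Split $C$ into cosets of $H_0$. For each such coset $C_0$,
$$
C_0[I,J]=C_0[I_1,J_1][I_1,J_2][I_2,J_1][I_2,J_2].
$$
Evaluate the right-hand side from left to right, stopping if the empty set occurs. Every nonempty intermediate result is a coset of a subgroup of $H_0$, so this takes at most four calls of level $k-1$. Merge the nonempty sets $C_0[I,J]$.

The initial call has level $r=\lceil\log m\rceil$, so that $r\le m$ and $2^r<2m$. A call of level $k$ makes at most $4^{1+2^k}$ calls of level $k-1$. Therefore the number of calls of any one level is at most
$$
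\prod_{k=1}^{r}4^{1+2^k}\le4^{r+2^{r+1}}\le4^{5m}.
$$
Apart from the recursion, a call splits a coset into at most $\max\{|D|^2,4^{2m}\}$ parts and merges at most as many. The time bound follows.
\end{proof}

\section{Almost simple groups}\label{s:as}

Let $G$ be an almost simple group with socle $T$. Then $C_G(T)=1$, and every nontrivial normal subgroup of $G$ contains $T$ and is almost simple with socle~$T$. By the classification of finite simple groups, $T$ is generated by two elements~\cite{AG}, and
\begin{equation}\label{e:out}
|G:T|\le|\out(T)|\le\log|T|;
\end{equation}
see \cite[Tables~5 and~6]{Atlas} or~\cite{K}.

\begin{lemma}\label{normalizer}
The normalizer of $T^*$ in $\sym(T)$ is $D(2,T)$. Its order equals $2|T|^2|\out(T)|$.
\end{lemma}

\begin{proof}
The only minimal normal subgroups of $T^*$ are $T_{left}$ and $T_{right}$, and $\sigma$ interchanges them. So if $h$ normalizes $T^*$, then exactly one of $h$ and $h\sigma$ normalizes $T_{right}$, that is, lies in $\hol(T)$. Conversely, both $\hol(T)$ and $\sigma$ normalize~$T^*$.
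\end{proof}

We use the theorem of Liebeck, Praeger, and Saxl in the following form.

\begin{theorem}[{\cite[Theorem~1.4]{LPS}}]\label{lps}
Let $P\le\sym(\Omega)$ be a primitive group with a regular almost simple subgroup~$L$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $P\ge\alt(\Omega)$;
\item[(ii)] $L$ is simple, $\soc(P)\cong L\times L$, and $P$ embeds in $D(2,L)$;
\item[(iii)] for some prime $p$, the pair $(L,\soc(P))$ is $(\alt(p^2-2),\alt(p^2+1))$, $(\sym(p-2),\alt(p))$, or $(\sym(p-2),\alt(p+1))$;
\item[(iv)] $L$ is one of $\alt(5)$, $\sym(5)$, $\alt(7)$, $\PSL_2(16).4$, $\PSL_3(4).2$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{primitive}
Let $L$ be an almost simple group with $|L|>8!$, and let $P\le\sym(L)$ be a primitive group containing $L^*$. Then either $P\ge\alt(L)$, or $L$ is simple and $\soc(P)=L^*$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{lps} to the regular subgroup $L_{right}$. The groups in (iv) have order at most $8!$. In case (iii), we have $\soc(L)=\alt(k)$ with $k\ge9$, and $P$ embeds in $\sym(k+3)$. Then $(k!/2)^2\le|L^*|\le(k+3)!$, which is false for $k\ge7$.

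In case (ii), $|P:\soc(P)|\le2|\out(L)|<|L|$. Hence each of the simple groups $L_{left}$ and $L_{right}$ meets $\soc(P)$ nontrivially, and so lies in it. Comparing orders gives $\soc(P)=L^*$.
\end{proof}

\section{The automorphism group: twins and the minimal block}\label{s:block}

In this section, $\Gamma$ is a central Cayley graph over an almost simple group $G$ of order $n$, defined by a function~$c$. Put $T=\soc(G)$ and $K=\aut(\Gamma)$. Right translations preserve $yx^{-1}$ and left translations conjugate it, so $G^*\le K$.

\subsection{Blocks}
Let $X\ne\{1\}$ be a block of $K$ containing~$1$. For $x\in X$, the block $Xx$ meets $X$ and so equals $X$. Conjugations belong to $K$ and fix $1$, so they preserve~$X$. Thus
\begin{equation}\label{e:block}
T\le X\trianglelefteq G,
\end{equation}
and the block system containing $X$ consists of the cosets of~$X$.

By~\eqref{e:block}, the intersection $L$ of all such blocks (including $G$) contains $T$. It is therefore the smallest non-singleton block containing $1$, and is called the {\it minimal block} of~$K$. The group $K^L$ contains $L^*$. It is primitive, because every block of $K^L$ is a block of~$K$.

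\subsection{Twins}
Two distinct vertices are {\it twins} if their transposition belongs to~$K$. Being equal or twins is an equivalence relation, since $(x\,z)$ is the conjugate of $(x\,y)$ by $(y\,z)$ for distinct $x,y,z$. Its classes, the {\it twin classes}, are respected by isomorphisms. In particular, they form a block system of $K$ and have the same size. By \eqref{e:out} and~\eqref{e:block}, a graph $\Gamma$ with twins has at most $\log n$ twin classes.

\begin{theorem}\label{structure}
Suppose that $n>10^6$ and $\Gamma$ has no twins. Then the minimal block of $K$ is $T$, and $\soc(K^T)=T^*$.
\end{theorem}

\begin{proof}
The minimal block $L$ is almost simple with socle $T$. By~\eqref{e:out},
\begin{equation}\label{e:size}
n\le|T|\log|T|\le|L|\log|L|.
\end{equation}
Since $16\cdot8!<10^6$ and $8!<2^{16}$, we get $|L|>8!$. In view of Lemma~\ref{primitive}, it suffices to show that the inclusion $K^L\ge\alt(L)$ forces $\Gamma$ to have twins. Assume this inclusion. Then $K^L$ is $2$-transitive, so $c$ is constant on $L\setminus\{1\}$.

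We claim that $c$ is also constant on every coset $Lz\ne L$. Otherwise, put
$$
Y=\{y\in L:\ c(yz)=c(z)\}=\{y\in L:\ \Gamma(z^{-1},y)=c(z)\}.
$$
The sets $Yz$ and $Lz\setminus Yz$ are nonempty and invariant under conjugation by~$T$. Neither is a singleton, because $C_G(T)=1$ and $1\notin Lz$. Hence $2\le|Y|\le|L|-2$, and $Y$ has at least $\binom{|L|}{2}$ images under $\alt(L)$. On the other hand, every image of $Y$ under $K^L$ has the form $\{y\in L:\ \Gamma(v,y)=c(z)\}$ for some vertex $v$. So there are at most $n$ images, and $\binom{|L|}{2}\le n$. This contradicts~\eqref{e:size} and proves the claim.

By the claim, for each $v\notin L$, neither $\Gamma(v,y)=c(yv^{-1})$ nor $\Gamma(y,v)=c(vy^{-1})$ depends on $y\in L$. As $c$ is constant on $L\setminus\{1\}$, any two vertices of $L$ are twins.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Let $G$, $G'$, $\Gamma$, $\Gamma'$ be as in Theorem~\ref{main}. Denote the socles of the groups by $T$ and $T'$, and the automorphism groups of the graphs by $K$ and $K'$.

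\subsection{Graphs with twins}\label{ss:twins}
Suppose that the twin classes of both graphs have the same size, greater than~$1$. Identify both vertex sets with $\Delta\times\{1,\ldots,m\}$ in any way that turns the twin classes into the cells. The transpositions of twins of $\Gamma$ generate the subgroup $S=\sym(\Delta)^m$ of~$K$. Every $f\in\iso(\Gamma,\Gamma')$ permutes the cells, so $f=sw$ with $s\in S$ and $w\in W=1\wr\sym(m)$. Here $w=s^{-1}f$ is again an isomorphism. Therefore
\begin{equation}\label{e:reduction}
\iso(\Gamma,\Gamma')=S\cdot\bigl(\iso(\Gamma,\Gamma')\cap W\bigr).
\end{equation}

\subsection{Graphs without twins}
Given a group isomorphism $\theta:T\to T'$, put $m=|G:T|$. Choose representatives $g_1,\ldots,g_m$ of the cosets of $T$ in $G$, and $g'_1,\ldots,g'_m$ of the cosets of $T'$ in~$G'$. Identify both vertex sets with $T\times\{1,\ldots,m\}$ by
\begin{equation}\label{e:coordinates}
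tg_i\leftrightarrow(t,i),\qquad t^\theta g'_i\leftrightarrow(t,i).
\end{equation}

\begin{lemma}\label{majorant}
Let $n>10^6$, and let $\Gamma$ and $\Gamma'$ be isomorphic and have no twins. Then $T\cong T'$. Moreover, for every choice of $\theta$ and of the representatives,
$$
\iso(\Gamma,\Gamma')\subseteq D(2,T)\wr\sym(m).
$$
\end{lemma}

\begin{proof}
Let $f\in\iso(\Gamma,\Gamma')$, so that $f^{-1}Kf=K'$. By Theorem~\ref{structure}, the smallest non-singleton blocks of $K$ and $K'$ are the cosets of $T$ and $T'$, respectively. Hence $f$ maps cosets onto cosets. Suppose that it maps $Tg$ onto $T'g'$. Right translations are automorphisms of the graphs, so
$$
x\mapsto(xg)^f(g')^{-1}
$$
is an isomorphism from $\Gamma$ to $\Gamma'$ taking $T$ onto $T'$. Its restriction $h:T\to T'$ conjugates $K^T$ onto $(K')^{T'}$. By Theorem~\ref{structure}, the socles of these groups are $T^*$ and $(T')^*$, whence $h^{-1}T^*h=(T')^*$. In particular, $T\cong T'$.

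Now take $g=g_i$ and $g'=g'_j$, where $(Tg_i)^f=T'g'_j$. The bijection $\theta$ also conjugates $T^*$ onto $(T')^*$. So $d_i=h\theta^{-1}$ normalizes $T^*$, and $d_i\in D(2,T)$ by Lemma~\ref{normalizer}. Finally, $(tg_i)^f=t^hg'_j=t^{d_i\theta}g'_j$ for all $t\in T$. In the coordinates~\eqref{e:coordinates}, this reads $(t,i)^f=(t^{d_i},j)$, as required.
\end{proof}

\subsection{The algorithm}
The following steps compute $\iso(\Gamma,\Gamma')$.\medskip

\noindent{\bf Step 1.} If $n\le10^6$, try all bijections from $G$ to $G'$ and output the result.\smallskip

\noindent{\bf Step 2.} Find the twin classes of both graphs by testing all transpositions. If the classes of $\Gamma$ and $\Gamma'$ differ in size, output $\varnothing$.\smallskip

\noindent{\bf Step 3.} If there are twins, identify the vertex sets and define $S$ as in Subsection~\ref{ss:twins}, and put $D=1$.\smallskip

\noindent{\bf Step 4.} If there are no twins, look for a group isomorphism $\theta:T\to T'$, and output $\varnothing$ if none exists. Otherwise identify the vertex sets by~\eqref{e:coordinates}, and put $S=1$ and $D=D(2,T)$.\smallskip

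\noindent{\bf Step 5.} Compute $\iso(\Gamma,\Gamma')\cap(D\wr\sym(m))$ by Theorem~\ref{wreath}. If this set is empty, output $\varnothing$. If it is a coset $Hf$, output $\langle S,H\rangle f$.\medskip

Isomorphisms respect twin classes, which justifies Step~2. With twins, the output is correct by~\eqref{e:reduction}, since $H$ normalizes $S$. Without twins, it is correct by Lemma~\ref{majorant}.

Step~1 concerns inputs of bounded size, and Steps~2 and~3 clearly take polynomial time. At Step~4, the socle of each group is the smallest normal closure of a nonidentity element. A generating pair of $T$ is found by trying all pairs. Trying all images of this pair in $T'$ and in $T$ then yields $\theta$ (if it exists) and $\aut(T)$, and hence generators of $D(2,T)$, in time $\poly(n)$. At Step~5, we have $m\le\log n$ and $|D|\le2n^2\log n$ by \eqref{e:out}, \eqref{e:block}, and Lemma~\ref{normalizer}. So this step takes time $2^{O(\log n)}\poly(n)=\poly(n)$. Theorem~\ref{main} is proved, and its corollary is the case $\Gamma'=\Gamma$.\qed

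\begin{thebibliography}{99}

\bibitem{AG}
M.~Aschbacher and R.~Guralnick, {\it Some applications of the first cohomology group}, J. Algebra {\bf 90} (1984), 446--460.

\bibitem{BKL}
L.~Babai, W.~M.~Kantor, and E.~M.~Luks, {\it Computational complexity and the classification of finite simple groups}, Proc. 24th FOCS (1983), 162--171.

\bibitem{CLX}
M.~Cao, B.~Lv, and B.~Xia, {\it Automorphism groups of Cayley graphs on almost simple groups with normal connection sets}, arXiv:2609.21679 (2026).

\bibitem{Atlas}
J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, and R.~A.~Wilson, {\it Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{EP}
S.~Evdokimov and I.~Ponomarenko, {\it Circulant graphs: recognizing and isomorphism testing in polynomial time}, St. Petersburg Math. J. {\bf 15} (2004), 813--835.

\bibitem{FHL}
M.~Furst, J.~Hopcroft, and E.~M.~Luks, {\it Polynomial-time algorithms for permutation groups}, Proc. 21st FOCS (1980), 36--41.

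\bibitem{GGRV}
J.~Guo, W.~Guo, G.~Ryabov, and A.~V.~Vasil'ev, {\it On Cayley representations of central Cayley graphs over almost simple groups}, arXiv:2112.05838 (2021).

\bibitem{K}
S.~Kohl, {\it A bound on the order of the outer automorphism group of a finite simple group of given order}, preprint (2003).

\bibitem{LPS}
M.~W.~Liebeck, C.~E.~Praeger, and J.~Saxl, {\it Regular subgroups of primitive permutation groups}, Mem. Amer. Math. Soc. {\bf 203} (2010), no.~952.

\bibitem{L82}
E.~M.~Luks, {\it Isomorphism of graphs of bounded valence can be tested in polynomial time}, J. Comput. System Sci. {\bf 25} (1982), 42--65.

\bibitem{L99}
E.~M.~Luks, {\it Hypergraph isomorphism and structural equivalence of Boolean functions}, Proc. 31st STOC (1999), 652--658.

\bibitem{M}
M.~Muzychuk, {\it A solution of the isomorphism problem for circulant graphs}, Proc. London Math. Soc. (3) {\bf 88} (2004), 1--41.

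\bibitem{PV}
I.~Ponomarenko and A.~Vasil'ev, {\it Testing isomorphism of central Cayley graphs over almost simple groups in polynomial time}, J. Math. Sci. {\bf 234} (2018), 219--236; arXiv:1704.00990.

\bibitem{S}
\'A.~Seress, {\it Permutation group algorithms}, Cambridge University Press, Cambridge, 2003.

\end{thebibliography}

\end{document}
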